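\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Pp}{\mathcal P}
\newcommand{\pp}{\mathbb P}
\newcommand{\LL}{\mathfrak L}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\Ex}{\mathsf E}
\newcommand{\Hk}{\mathsf{Hk}}
\newcommand{\Kum}{\mathsf{Kum}}
\newcommand{\Ct}{\widetilde C}
\newcommand{\Cb}{\overline C}
\newcommand{\Ch}{\widehat C}
\newcommand{\Zt}{\widetilde Z}
\newcommand{\Dt}{\widetilde D}
\newcommand{\vs}{{\rm vs}}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
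\DeclareMathOperator{\Aut}{Aut}

\title{Twistor Hecke eigensheaves in genus $2$ by descent and adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Donagi, Pantev and Simpson constructed Hecke eigensheaves on the moduli of rank $2$ bundles over a curve of genus $2$, starting from Higgs bundles whose spectral varieties are Hitchin fibers. We give a short proof of their theorems. In odd degree, the harmonic bundle descends from an exterior cube along an $\Sg_4$-covering. In even degree it comes from one Hecke transformation, and a norm estimate and a degree count fix its parabolic structure. The opposite Hecke property follows by adjunction. We also recover their two theorems on Drinfeld's eigensheaves.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Geometric Langlands and Hitchin fibers}

The geometric Langlands correspondence attaches to a local system $\Lambda$ on a curve $C$ a Hecke eigensheaf on the moduli of bundles over $C$. On the very stable bundles this sheaf is a local system, so it has a Higgs bundle. Donagi and Pantev \cite{DP09} predicted its spectral data: the Hitchin fiber determined by $\Lambda$, with the line bundle dual to the spectral line bundle of $\Lambda$.

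Donagi, Pantev and Simpson \cite{DPS} carried this out in genus $2$ and rank $2$. They prove that harmonic metrics exist by computing parabolic second Chern classes at the cusps and tacnodes of the wobbly divisors. They then compute both Hecke transforms by extending their theory \cite{DPS16} of direct images of parabolic Higgs bundles. Our purpose is to prove their theorems without either step.

\subsection{The case of genus 2}

Let $C$ be a smooth complex projective curve of genus $2$, with hyperelliptic involution $\iota$ and Jacobian $J$. Fix a Weierstrass point $p$, so that the canonical bundle is $\omega=\Oo(2p)$, and put $\Theta=\{\Oo(t-p)\}_{t\in C}\subset J$. Evident pullbacks are often omitted from the notation.

For $i=0,1$ let $X_i$ be the moduli space of semistable rank $2$ bundles with determinant $\Oo(ip)$. Then $X_0=\pp^3$, and $X_1$ is a smooth intersection of two quadrics in $\pp^5$ \cite{NR}. The strictly semistable points form the Kummer quartic $\Kum\subset X_0$. The \emph{wobbly locus} $W_i$ consists of the bundles having a nonzero nilpotent Higgs field. Put $X_i^{\vs}=X_i-W_i$ and $X_i^\circ=X_i-W_i^{\rm sing}$.

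Let $\Lambda$ be an $SL_2$-local system on $C$. Assume that its Higgs bundle $E$ has a smooth spectral curve $\pi:\Ct=\{\lambda^2=b\}\to C$, and write $E=\pi_*N$. We make no other genericity assumption. The Hitchin fibers are the Prym varieties
\[
\Pp_i=\{L\in\Pic(\Ct):\ \det\pi_*L\cong\Oo(ip)\}.
\]
Let $Y_i$ be the blow-up of $\Pp_i$ along the locus where $\pi_*L$ is unstable, with exceptional divisor $\Ex_i$. Direct image defines a morphism $f_i:Y_i\to X_i$ of degree $8$ (Lemma \ref{blowup}).

On each component of $\Pic(\Ct)$, let $\LL$ be the algebraically trivial line bundle whose Abel--Jacobi pullback is $N_0=N(-\pi^*p)$. Let $\alpha$ be the invariant $1$-form whose Abel--Jacobi pullback is $\lambda$. The \emph{spectral line bundles} on $Y_0$ and $Y_1$ are
\[
\Ll_0=\LL(\Ex_0)\otimes f_0^*\Oo(2),\qquad \Ll_1=\LL\otimes f_1^*\Oo(1).
\]
Put $\Ff_i=f_{i*}\Ll_i$, with the meromorphic Higgs field given by $\alpha$.

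Finally let $\Cb=\{(A,t)\in J\times C: A^2\cong\Oo(t-p)\}$ and $\Ch=\Cb\times_C\Ct$. The \emph{big Hecke correspondence} $\Hk$ parametrizes $V\in X_1$, $(A,t)\in\Cb$ and a line $\ell\subset V_t$. Put $V^\ell=\ker(V\to V_t/\ell)$. The maps $h_1=V$ and $h_0=V^\ell\otimes A$ give
\[
h_i:\Hk\to X_i,\qquad q_i:\Hk\to S_i:=X_i\times\Cb .
\]

\subsection{Main theorems}

The following are Theorems 1.3--1.6 of \cite{DPS}.

\begin{theorem}\label{A}
There is a tame purely imaginary harmonic bundle on $X_i^{\vs}$, and hence a pure twistor $\mathscr D$-module, whose parabolic logarithmic Higgs bundle on $X_i^\circ$ has level $0$ piece $\Ff_i$. For $i=0$ the parabolic weights are trivial. For $i=1$ they are $0$ and $1/2$, and the level $1/2$ piece is $f_{1*}\Ll_1(\Ex_1)$. The spectral form $\alpha$ is the tautological form of $T^*X_i^{\vs}$.
\end{theorem}

Write $F_i$ for the local system of this harmonic bundle, and $\IC$ for middle extension.

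\begin{theorem}\label{B}
For $\{i,j\}=\{0,1\}$ there is an isomorphism on all of $X_i\times\Cb$,
\[
Rq_{i*}\IC(h_j^*F_j)\cong\IC(F_i)\boxtimes\Lambda[1].
\]
\end{theorem}

As in \cite[Problem 6.1]{DPS}, the pullback is that of pure twistor $\mathscr D$-modules. It is the shifted ordinary pullback wherever $h_j$ is smooth, and $h_1$ is smooth everywhere.

\begin{theorem}\label{C}
Let $C$ have any genus $g\ge2$, and let $\Lambda$ have a smooth spectral curve. Let $X$ be a moduli space of rank $2$ bundles with fixed determinant, and let $\Pp^{\vs}\subset T^*X^{\vs}$ be the Hitchin fiber. The Higgs bundle of Drinfeld's eigensheaf on $X^{\vs}$ has spectral variety $\Pp^{\vs}$ and spectral line bundle $\LL\otimes\omega_X^{-1/2}$.
\end{theorem}

Here a theta characteristic replaces $\Oo(p)$ in the definition of $\LL$. The twist $\omega_X^{-1/2}$ is left out of the preliminary formulation \cite[Conjecture 1.2]{DPS}. It is the factor $\Oo(2)$, respectively $\Oo(1)$, in Theorem \ref{A}.

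\begin{theorem}\label{D}
In genus $2$, Drinfeld's eigensheaf restricts to $F_i$ on $X_i^{\vs}$ for $i=0,1$.
\end{theorem}

\subsection{Structure of the paper}

Section \ref{general} lists the Hodge theory that we use and describes $f_i$. In Section \ref{one} we write $X_1=Z/\Sg_4$ with $Z$ \'etale over $C^3$, and descend the harmonic bundle $E^{\boxtimes3}$.

Section \ref{hecke} treats the Hecke correspondence. In Section \ref{zero} we compute the transform of $F_1$ on a small open subset of $S_0$, where only a smooth family of compact curves is involved. Sections of $\Ff_0\boxtimes E$ have logarithmic growth at the boundary, and a degree count then identifies the parabolic extension. This one argument constructs $F_0$, removes the apparent singularities and identifies the eigenvalue.

In Section \ref{back}, adjunction and an Euler characteristic give the opposite transform. Theorems \ref{A} and \ref{B} are then proved, with no use of a known case of the geometric Langlands correspondence. Section \ref{drinfeld} proves Theorems \ref{C} and \ref{D}.

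\subsection{Earlier work}

The description of $X_1$ by triples of points goes back to Atiyah \cite{Ati}; see also Hitchin \cite{Hit25}. The tensor formula for $F_1$ was found in \cite[\S13.5]{DPS}. There it comes after the main theorems, is proved on a general line, and is stated globally with the proof left to the reader. We take it as the starting point.

Several other ingredients come from \cite{DPS} and are reproved here: the resolution $Y_i$ by an elementary transformation, the description of the critical locus as the abelianized Hecke correspondence of \cite{DP12}, and the calculation of $\omega_{q_0}$. That paper also uses degrees to turn an inclusion into an equality, at certain nodal points.

Lemma \ref{sov} is classical separation of variables. Its relation with Drinfeld's Radon transform is pointed out by Dinh and Teschner \cite{DT}; see also \cite{Li} and \cite[\S13]{DPS}. The proof of Theorem \ref{C} is a Dolbeault counterpart of Laumon's calculation of the characteristic variety \cite{Lau87}.

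\section{General considerations}\label{general}

\subsection{Nonabelian Hodge theory}

We use the following standard results.

\medskip\noindent{\bf (H1)} \cite{Sim92,Moc} A local system on a smooth quasiprojective variety is semisimple if and only if it has a tame purely imaginary harmonic metric. The metric is unique up to flat automorphisms, and flat subbundles are Higgs direct summands. Such a harmonic bundle extends to a pure twistor $\mathscr D$-module whose perverse sheaf is the middle extension. The decomposition theorem holds for these middle extensions. On a projective variety, a stable Higgs bundle has at most one harmonic metric up to scale.

\medskip\noindent{\bf (H2)} \cite{Sim90,Moc} Let $\Ee$ be a tame harmonic bundle, and let $u=0$ be a local equation of the smooth part of the boundary. The holomorphic sections of norm $O(|u|^{-a-\epsilon})$ for all $\epsilon>0$ form a vector bundle $\Ee_a$, on which the Higgs field is logarithmic. On a projective curve transverse to this part of the boundary and missing the rest, $\int_0^1\deg\Ee_a\,da=0$. If the weights are trivial and the residue is nilpotent, the local monodromy is unipotent with the Jordan type of the residue.

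\medskip\noindent{\bf (H3)} \cite{Sim93,Sab} Let $q$ be a smooth projective family of curves, and let $(\Ee,\theta)$ be a harmonic bundle on its total space. Then $R^1q_*$ of the local system is harmonic for the $L^2$ metric. Its Higgs bundle is $\mathbb R^1q_*[\Ee\to\Ee\otimes\Omega^1_q]$ with the Gauss--Manin Higgs field. The norm of a class is the least $L^2$ norm of a $(\bar\partial+\theta)$-closed $1$-form representing it.

\medskip
Suppose the eigenforms of a Higgs field are the branches of a holomorphic $1$-form on a projective, generically finite cover. Then any harmonic metric for it is tame with nilpotent residues, hence purely imaginary. Indeed, over a general point of a boundary divisor the cover is $u=w^e$, and $dw=(w/e)\,du/u$.

\subsection{Spectral data}

This subsection is valid in any genus. Both $\LL$ and $\alpha$ are additive. They are trivial on $\pi^*J$, since $N_0$ has trivial norm and $\lambda$ has trace zero. Therefore, under $(L,A,\tilde t_1,\dots,\tilde t_k)\mapsto L\otimes\pi^*A(\sum\tilde t_j)$,
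\begin{equation}\label{add}
\LL\ \text{ pulls back to }\ \LL\boxtimes\Oo\boxtimes N_0^{\boxtimes k},\qquad
\alpha\ \text{ pulls back to }\ \alpha+\textstyle\sum\lambda_j .
\end{equation}

The part $\Pp^s$ of the Prym where $V=\pi_*L$ is stable is the subscheme $\{\det\varphi=-b\}$ of the cotangent bundle of the stable locus \cite{Hit87,BNR}. The value of the tautological form on $v\in H^1(\Oo_{\Ct})$ is $\int_C\tr(\varphi v)=\int_{\Ct}\lambda v$. So this form is $\alpha$.

\begin{lemma}\label{sov}
Let $\Dt$ be an effective divisor on $\Ct$ containing no fiber of $\pi$, and let $D$ be its image. Then $\Dt$ is the graph of a section $\lambda_D\in H^0(\omega|_D)$. For a line bundle $A$, the bundle $\pi_*(\pi^*A(\Dt))$ is an extension of $A\omega^{-1}(D)$ by $A$. Up to sign, its class is the coboundary
\[
\delta(\lambda_D)\in\ker\bigl(H^1(\omega(-D))\to H^1(\omega)\bigr).
\]
Every line subbundle $A\subset\pi_*L$ arises in this way from a unique $\Dt$.
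\end{lemma}

\begin{proof}
The hypothesis says that $\Dt\to D$ is an isomorphism. Near $D$, lift $\lambda_D$ to a $1$-form $\eta$ on $C$, and let $s_D$ be the equation of $D$. The form $\lambda+\eta$ vanishes on the conjugate of $\Dt$. By comparing lengths, $1$ and $(\lambda+\eta)/s_D$ therefore generate $\pi_*\Oo(\Dt)$ near $D$. Elsewhere $1$ and $\lambda/s_D$ do. The two splittings differ by $\eta/s_D$, which represents $\delta(\lambda_D)$. For the last assertion take the divisor of $\pi^*A\to L$. It contains no fiber because $A$ is saturated.
\end{proof}

\subsection{The wobbly locus}

We return to genus $2$. Since $\pi$ is a ramified double cover, $\pi_1(\Ct)\to\pi_1(J)$ is onto. In particular $\Ch$ is connected.

\begin{lemma}\label{blowup}
The unstable locus consists of $16$ points in $\Pp_0$, and is a smooth irreducible curve in $\Pp_1$. The map $f_i$ is a morphism of degree $8$, finite over $X_i^{\vs}$. The Higgs field $\varphi$ of $\pi_*L$ has a pole of order exactly one along $\Ex_i$. Moreover $W_1=f_1(\Ex_1)$ and $W_0=\Kum\cup f_0(\Ex_0)$, and the components of $\Ex_0$ map isomorphically to the $16$ trope planes of $\Kum$.
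\end{lemma}

\begin{proof}
Let $B$ destabilize $V=\pi_*L$, and put $B'=V/B$. Since $\Ct$ is irreducible, $\varphi$ induces a nonzero map $c:B\to B'\otimes\omega$. This forces $\deg B=1$. By adjunction, the unstable points are the $\pi^*B$ with $B^2=\omega$ if $i=0$, and the $\pi^*B(\tilde t)$ with $B^2(t)=\Oo(3p)$ if $i=1$. The latter are parametrized by $\Ch$.

The obstruction to deforming $B$ along a tangent vector of $\Pp_i$ is its image under the map $H^1(\omega^{-1})\to\Ext^1(B,B')$ induced by $c$. This map is onto, and $\Hom(B,B')=0$. So the unstable locus is smooth, with normal space $\Ext^1(B,B')$.

On $Y_i\times C$, replace the family $V$ by the kernel of its map to $B'$ along $\Ex_i\times C$. At a normal direction $e$, the new bundle is the extension $0\to B'\to V'\to B\to0$ of class $e$. It is nonsplit, hence semistable, so $f_i$ is a morphism. The modification divides the entry $c$ of $\varphi$ by the equation of $\Ex_i$, which gives the pole.

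A nonzero nilpotent Higgs field on a stable bundle is given by a subbundle $B'$, with quotient $B$, and a nonzero map $B\to B'\otimes\omega$. Stability forces $\deg B=1$, so the stable wobbly bundles are exactly the stable extensions just found. The bundles $A\oplus A^{-1}$ are wobbly because $H^0(A^2\omega)\neq0$. For a theta characteristic $\kappa$, the plane $\pp\Ext^1(\kappa,\kappa^{-1})$ embeds linearly as a trope \cite{NR}.

Finally, for very stable $V$ the map $\varphi\mapsto\det\varphi$ is given by three quadratic forms on $\mathbb C^3$ with no common zero except the origin. It is therefore finite of degree $8$.
\end{proof}

\begin{lemma}\label{fzero}
The map $f_0$ is finite over $X_0^\circ$ and has ramification index $2$ along $\Ex_0$. A general point of $\Kum$ has at least four preimages. Also $c_1(\Ff_0)=0$.
\end{lemma}

\begin{proof}
Let $A\in J$ with $A^2\ne\Oo$. Outside $\Ex_0$, a preimage of $A\oplus A^{-1}$ has the form $\pi^*A^{\pm1}(\tilde t_1+\tilde t_2)$, where $t_1+t_2$ is the unique divisor in $|\omega A^{\mp2}|$. So the fiber is finite. For general $A$ the four lifts of $t_1+t_2$ give semistable bundles. They are pairwise inequivalent, since $t_1+t_2$ does not move.

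Next let $V$ be stable and on just one trope, that of $\kappa$. Then $h^0(V\otimes\kappa)=1$, since two independent sections would have a combination that vanishes somewhere, against stability. So $V$ has only one nilpotent Higgs field $n$ up to scale.

Suppose a traceless Higgs field $\psi$ has $\tr(n\psi)=0$. Then $\psi$ preserves $\kappa^{-1}$, and acts on it by some $\eta\in H^0(\omega)$. Thus $\psi-\eta\in\Hom(\kappa,V\otimes\omega)=\mathbb Cn$, and the trace gives $\eta=0$. So the scheme $\{\det=0\}$ in the projective plane of Higgs fields is one reduced point. A curve in $\{\det\varphi=-b\}$ would project to a plane curve on which $\det=Q\cdot b$ for a quadratic form $Q$. Its intersection with $Q=0$ would be a subscheme of $\{\det=0\}$ of length at least $2$. Hence $f_0^{-1}(V)$ is finite.

At a general point of $\Ex_0=\{w=0\}$, write $f_0=(w^e,x_1,x_2)$. There $\alpha=d(w\cdot\text{unit})$. The covector $\varphi$ with $f_0^*\varphi=\alpha$ thus has a pole of order $e-1$, so $e=2$.

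Lastly, $\omega_{Y_0/X_0}=\Oo(2\Ex_0)\otimes f_0^*\Oo(4)$ is numerically $\Ll_0^2$. Riemann--Roch over a general line gives $c_1(\Ff_0)=0$.
\end{proof}

\section{The degree one moduli space}\label{one}

\subsection{A Galois covering}

Put
\[
Z=\{(A,t_1,t_2,t_3)\in J\times C^3:\ A^2(t_1+t_2+t_3)\cong\Oo(3p)\},\qquad \Zt=Z\times_{C^3}\Ct^3 .
\]
These are connected \'etale covers of $C^3$ and $\Ct^3$. For $z\in Z$ write $D=t_1+t_2+t_3$. The space $\Ext^1(A^{-1}(p),A)=H^0(\Oo(D))^\vee$ has dimension $2$. Let $\rho(z)\in X_1$ be the nonsplit extension whose class annihilates $s_D$. A point $V\in X_1$ together with a subbundle $A$ of degree $0$ comes from a unique $D$.

\begin{lemma}\label{galois}
A bundle in $X_1$ has at most four line subbundles of degree $0$. The map $\rho$ is the quotient by an action of $\Sg_4$ extending the permutation action of $\Sg_3$. Its ramification divisors are the translates of $\Delta=\{t_1=t_2\}$, with inertia of order $2$. Moreover $\rho^*\Oo(1)\cong\Oo(p)^{\boxtimes3}$.
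\end{lemma}

\begin{proof}
A degree $0$ subbundle of $\rho(z)$ other than $A$ is a lift of some $A^{-1}(p-t)$. A lift exists when the extension class annihilates the nonzero space $H^0(\Oo(D-t))$, that is, when this space is $\mathbb Cs_D$. Then $t\in D$, and the lift is unique because $H^0(\omega(t-D))=0$. So there are at most four subbundles, and $\rho$ is finite and onto. For general $z$ the subbundles are $A_0=A$ and $A_j=A^{-1}(p-t_j)$, $j=1,2,3$.

For $\{j,k,l\}=\{1,2,3\}$ we have $A_0A_j=\Oo(p-t_j)$ and $A_kA_l=\Oo(p-\iota t_j)$. This identifies $Z$ with
\[
\{(A_0,\dots,A_3)\in J^4:\ A_0A_1A_2A_3=\Oo,\ \ A_jA_k\in\Theta\text{ for }j\ne k\}.
\]
The group $\Sg_4$ acts here, and a general fiber of $\rho$ is an orbit. As $X_1$ is normal, $X_1=Z/\Sg_4$.

The induced action on $C^3$ is faithful. It permutes the factors and applies $\iota$ to an even number of them. Only the six transpositions fix a divisor, which gives the ramification. The invariant divisor $\sum_j\{t_j=p\}$ has no ramified component, so it is the pullback of a divisor on $X_1$. That divisor has degree one on the pencils $|A^{-2}(3p)|$, so it is the ample generator of $\Pic(X_1)$.
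\end{proof}

\begin{lemma}\label{upstairs}
The map $f_1$ is finite, and $\Zt$ is the normalization of $Z\times_{X_1}Y_1$. The projection $\tilde\rho:\Zt\to Y_1$ satisfies
\[
\tilde\rho^*\Ll_1\cong N^{\boxtimes3},\qquad\tilde\rho^*\alpha=\lambda_1+\lambda_2+\lambda_3 .
\]
In the divisor $f_1^*W_1$, the component $\Ex_1$ has multiplicity $2$ and the others have multiplicity $1$.
\end{lemma}

\begin{proof}
Consider the map $\Zt\to\Pp_1$ given by $\pi^*A(\tilde t_1+\tilde t_2+\tilde t_3)$. By Lemma \ref{sov}, the preimage of $\Pp_1^s$ maps onto $Z\times_{X_1}\Pp_1^s$. So $f_1$ has finite fibers on $\Pp_1^s$. It has finite fibers on $\Ex_1$ by the bound on subbundles. Hence $f_1$ is finite, and the map from the normal variety $\Zt$ extends to $\tilde\rho$. Both $\Zt$ and $Z\times_{X_1}Y_1$ have degree $8$ over $Z$, so the first is the normalization of the second. In particular $\Sg_4$ acts on $\Zt$ with quotient $Y_1$. The two formulas follow from \eqref{add} and Lemma \ref{galois}.

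Over a general point of $\Delta$ the map $\Zt\to Z$ is \'etale. The preimage of $\Delta$ is the union of $\{\tilde t_1=\tilde t_2\}$ and $\{\tilde t_1+\tilde t_2=\pi^*t_1\}$. The second divisor gives unstable bundles, so it maps onto $\Ex_1$. Thus $\rho(\Delta)=W_1$. The transposition $(12)$ fixes the first divisor pointwise and not the second, which gives the multiplicities.
\end{proof}

\subsection{Degree one case: the construction}

\begin{proof}[Proof of Theorem \ref{A} for $i=1$]
The harmonic bundle $E^{\boxtimes3}$ on $Z$ has the irreducible spectral variety $\Zt\subset T^*Z$, so it is stable. By Lemma \ref{upstairs} its spectral data are pulled back from $Y_1$. Hence $\Sg_4$ acts on this Higgs bundle, and the sheaf of invariants is $\Ff_1$. By (H1) the group rescales the harmonic metric by a positive character, which must be trivial. The action is free over $X_1^{\vs}$, so the metric descends to $\Ff_1$ there. It is tame and purely imaginary because $\alpha$ is holomorphic on $Y_1$.

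Near a general point of $\Delta$, the bundle $E^{\boxtimes3}$ is the sum of the line bundles $\tilde\rho^*\Ll_1$ on the eight sheets of $\Zt$. Fix a smooth metric on $\Ll_1$. Near a general point of $W_1$, every meromorphic section $\sigma$ of $\Ff_1$ therefore satisfies
\begin{equation}\label{norm}
|\sigma|(x)\asymp\max_{f_1(y)=x}|\sigma(y)| .
\end{equation}
So the level $a$ piece is $f_{1*}\Ll_1(\lfloor af_1^*W_1\rfloor)$. This holds outside codimension $2$, hence on $X_1^\circ$, as both sheaves are locally free. The piece is $\Ff_1$ for $0\le a<1/2$, and $f_{1*}\Ll_1(\Ex_1)$ for $1/2\le a<1$.
\end{proof}

We record three consequences. The local system $F_1$ is irreducible. Its middle extension $\IC(F_1)=(\rho_*\Lambda^{\boxtimes3})^{\Sg_4}[3]$ is a sheaf placed in a single degree. Local sections of $\Ff_1$ have bounded norm near \emph{every} point of $X_1$, because they pull back to holomorphic sections on $Z$.

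\section{Hecke operators}\label{hecke}

\subsection{Hecke curves}

We recall the classical picture \cite{NR}, \cite[Chapter 6]{GH}. The map $q_1$ is a $\pp^1$-bundle, and $h_0$ embeds its fibers as lines in $X_0$, the \emph{Hecke lines}. For a general point of $\Cb$ these lines form a quadratic complex, so the fibers of $q_0$ are conics in $X_1$. Over the stable bundles $q_0$ is a $\pp^1$-bundle. Over a general point of $\Kum\times\Cb$ its fiber is a pair of distinct lines meeting at a node.

\begin{lemma}\label{curves}
\textup{(a)} A Hecke line meets $\Kum$ in at most four points. All fibers of $q_0$ have dimension one.

\textup{(b)} Let $\{i,j\}=\{0,1\}$. Outside codimension $2$ in $S_i$, no component of a fiber of $q_i$ lies in $h_j^{-1}(W_j)$.

\textup{(c)} We have $\omega_{q_0}\cong h_1^*\Oo(-1)\otimes h_0^*\Oo(2)\otimes\Oo_C(p)$.
\end{lemma}

\begin{proof}
(a) The bundle $V^\ell$ is strictly semistable exactly when $\ell$ is the fiber of a degree $0$ subbundle of $V$, and there are at most four of these. If $V^\ell\otimes A$ has class $B\oplus B^{-1}$, then $V$ contains $B^{\pm1}A^{-1}$, so it lies in one of two pencils of extensions.

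(b) The preimage of $W_1$ is irreducible, and by (a) so is the preimage of a trope. Each of these fourfolds dominates $S_i$, since an ample divisor meets every curve. So each has finite fibers outside codimension $2$. For $\Kum$ use (a).

(c) The bundle $\omega_{q_1}\otimes h_0^*\Oo(2)$ is trivial on Hecke lines, so it is $h_1^*\Oo(k)\otimes R$ with $R\in\Pic(\Cb)$. Then $\omega_{q_0}=h_1^*\Oo(k-2)\otimes h_0^*\Oo(2)\otimes R$, and restriction to a conic gives $k=1$.

To find $R$, fix $V$ and a degree $0$ subbundle $B$, and restrict to the copy of $\Cb$ given by $\ell=B_t$. There $\omega_{q_1}$ is the pullback of $B^2(-p)$ from $C$. The map $h_0$ is the Kummer image of $BA\in J$. On $J$, the bundle $\Oo(2)$ becomes $\Oo(4\Theta)=[2]^*\Oo(\Theta)$. So $h_0^*\Oo(2)$ is the pullback of $\Oo(\Theta)$ by $t\mapsto B^2(t-p)$, namely $\omega B^{-2}$. The product is $R=\Oo_C(p)$.
\end{proof}

\subsection{Abelianized Hecke}

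Let $\Sigma=\Hk\times_{X_1}Y_1$. The tautological covector $\varphi$ is a section of $f_1^*\Omega^1_{X_1}(\Ex_1)$. Its relative part is a section
\[
\beta\in H^0(\Sigma,\omega_{q_0}(\Ex_1)).
\]
Define a rational map $\mu:Y_0\times\Ch\dashrightarrow\Sigma$ over $S_0$ by sending $(L',A,\tilde t)$ to
\[
L=L'\otimes\pi^*A^{-1}(\tilde t),\qquad V=\pi_*L,\qquad\ell=\ker(V_t\to L_{\tilde t}).
\]
This translation identifies $\Pp_1^s\times\Ch$ with the complement in $Y_0\times\Ch$ of $\Ex_0\times\Ch$ and of a surface.

\begin{lemma}\label{crit}
\textup{(a)} The map $\mu$ identifies $\Pp_1^s\times\Ch$ with the zero scheme of $\beta$ outside $\Ex_1$. Likewise, in $\Hk\times_{X_0}\Pp_0^{\vs}$, the locus where the tautological covector vanishes on the fibers of $q_1$ is a copy of $\Pp_0^{\vs}\times\Ch$.

\textup{(b)} We have $\mu^*\Ex_1=\Ex_0\times\Ch$. Each component of this divisor dominates $\Ex_1\subset Y_1$, and $\mu$ is an immersion at its general point.

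\textup{(c)} We have $\mu^*(\Ll_1(\Ex_1)\otimes\omega_{q_0})\cong\Ll_0\boxtimes N$ and $\mu^*\alpha=\alpha+\lambda$.
\end{lemma}

\begin{proof}
(a) Let $x$ be a coordinate at $t$. Moving $V$ with $V^\ell$ fixed gives the cocycle $n/x$, where $n$ is the nilpotent endomorphism of $V_t$ with image $\ell$. Its pairing with $\varphi$ is the component $\ell\to V_t/\ell$ of $\varphi_t$. This vanishes on the scheme of eigenlines, which is $\Ct\subset\pp(V)$. The same calculation applies with $V$ and $V^\ell$ interchanged.

This proves (a) away from $\Kum$. It remains to exclude components of the divisor of $\beta$ lying over $\Kum$. Both $\omega_{q_0}$ and the divisor of eigenlines have degree $2$ on Hecke lines. An extra component would thus be a union of Hecke lines, against Lemma \ref{curves}(a).

(b) For a fixed point of $\Ch$, the translation $\Pp_0\to\Pp_1$ takes each point $\pi^*\kappa$ into the smooth unstable curve. The ideal of that curve vanishes to order one along the exceptional plane. The plane maps by linear projection onto a fiber of $\Ex_1$, and this fiber moves with the point of $\Ch$. The immersion property follows, since $\Ex_0\times\Ch\to S_0$ is generically an immersion.

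(c) Combine (b), Lemma \ref{curves}(c) and \eqref{add}.
\end{proof}

\section{Hecke transformation from $X_1$ to $X_0$}\label{zero}

\subsection{The transform on an open set}

Choose a dense Zariski open set $U\subset S_0$ over which the following hold.
\begin{itemize}
\item The family $\Hk\times_{X_1}Z\to S_0$ is smooth, and the conics meet $W_1$ transversally at points where \eqref{norm} holds.
\item The cover $Y_0\times\Ch$ is finite, \'etale and contained in $\Pp_1^{\vs}\times\Ch$.
\item The section $\beta$ has no zero on $\Ex_1$.
\end{itemize}
The last condition can be met because the polar part of $\varphi$ is nonzero, so it does not preserve a general $\ell$. The zeros of $\beta$ on $\Ex_1$ therefore have dimension at most $3$.

Apply (H3) to $E^{\boxtimes3}$ on this smooth family and take $\Sg_4$-invariants. We get a harmonic bundle $\mathcal G$ on $U$. Its local system $G_0$ is the generic local system of $Rq_{0*}\IC(h_1^*F_1)$.

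The invariant relative $1$-forms are the sections of $\Ff_1\otimes\omega_{q_0}$ of level $1/2$, since $\rho$ is simply ramified. So the invariant Dolbeault complex is the direct image from $\Sigma$ of
\[
\Ll_1\xrightarrow{\ \beta\ }\Ll_1(\Ex_1)\otimes\omega_{q_0}.
\]
This complex reduces to its cokernel, a line bundle on the zero scheme of $\beta$. A vector field on $U$ acts on the cokernel through any lift, and we may take the lift tangent to that scheme. Lemma \ref{crit} now gives an isomorphism of Higgs bundles
\begin{equation}\label{generic}
\mathcal G\cong(\Ff_0\boxtimes E)|_U .
\end{equation}
The spectral form $\alpha+\lambda$ is holomorphic on $Y_0\times\Ch$, so $\mathcal G$ is tame with nilpotent residues. The spectral variety is irreducible, so $G_0$ is irreducible.

\subsection{The norm estimate}

\begin{proposition}\label{estimate}
Let $s_0$ be a general point of a divisor in $S_0-U$, with local equation $\epsilon=0$. A local section of $\Ff_0\boxtimes E$ at $s_0$ has squared norm $O(-\log|\epsilon|)$ in $\mathcal G$.
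\end{proposition}

\begin{proof}
The fiber of $Y_0\times\Ch$ over $s_0$ is finite. By Lemma \ref{crit}, $\mu$ is defined and immersive at each of its points. It is also injective on this fiber: over a trope, the two points in $\Ex_0\times\Ch$ differ by conjugating $\tilde t$, so they have different images in $\Pp_1$. It therefore suffices to treat a germ at one point $y$ of the fiber. This germ is the pullback of a section $\sigma$ of $\Ll_1(\Ex_1)\otimes\omega_{q_0}$ near $z=\mu(y)$.

By Lemmas \ref{curves}(b) and \ref{crit}(a), $z$ is an isolated zero of $\beta$ on the fiber of $\Sigma$ over $s_0$. Take a small neighborhood in $\Hk$ of the image of $z$, and a cutoff function $\chi$ supported there and equal to $1$ near that image. On the component through $z$ of its preimage in $\Sigma$, put
\[
\eta=\chi\,\sigma+\bar\partial\chi\cdot\sigma/\beta ,
\]
and extend by zero. On the fiber over a nearby $s\in U$, the form $\eta$ is smooth on the $\Sg_4$-cover. Away from the zeros of $\beta$ it equals $(\bar\partial+\theta)(\chi\sigma/\beta)$, so it is closed. It equals $\sigma$ near the zeros close to $z$ and vanishes near the others. Hence it represents our section.

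The second term of $\eta$ is uniformly bounded, because $\sigma/\beta$ is a holomorphic section of $\Ff_1$ near the support of $\bar\partial\chi$. It remains to bound the integral of $|\chi\sigma|^2$ on the fibers.

\emph{Suppose $z\notin\Ex_1$.} Then $\sigma$ is a bounded section of $\Ff_1$ times a generator of $\omega_{q_0}$. At a smooth point of $q_0$ the integral is bounded. At a node, the family is $x_1x_2=\gamma(s)$ and the generator is $dx_1/x_1$. The integral is $O(-\log|\gamma|)$.

\emph{Suppose $z\in\Ex_1$.} Then $s_0$ lies over a trope, so $q_0$ is smooth, with fiber coordinate $x$. By Lemma \ref{crit}(b), $z$ lies over a general point of $\Ex_1\subset Y_1$. So $\Sigma$ is locally $w^2=u(x,s)$, where $u$ is the equation of $W_1$. By \eqref{norm}, $|\sigma|^2=O(|dx|^2/|u|)$.

We claim that $u(x,s_0)$ vanishes to order at most $2$. Write $w\beta/dx=g_0+wg_1$, with $g_0$ and $g_1$ holomorphic on $\Hk$. The form $\beta$ is the relative part of the holomorphic form $\alpha$, and $2w\,dw=du$. Hence $g_0\in(u,u_x)$, and the norm $g_0^2-ug_1^2$ lies in $(u,u_x^2)$. If the order were at least $3$, this norm would have an isolated zero of order at least $3$ on the fiber over $s_0$. Then $\beta$ would have at least three zeros near $z$ on nearby fibers. But it has exactly two, both simple, because $f_0$ has ramification index $2$ along $\Ex_0$. This proves the claim.

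Up to a unit, $u$ is thus a monic polynomial of degree at most $2$ in $x$, with distinct roots when $s\in U$. The integral of $|dx|^2/|u|$ is bounded, or is $O(-\log|\gamma|)$ with $\gamma(s)$ the discriminant.

In both cases $\gamma$ has no zero on $U$, so it is a unit times a power of $\epsilon$.
\end{proof}

\subsection{Degree zero case: the construction}

\begin{proof}[Proof of Theorem \ref{A} for $i=0$]
By Proposition \ref{estimate}, \eqref{generic} extends to an inclusion $\Ff_0\boxtimes E\subset\mathcal G_0$ outside codimension $2$ in $S_0$. On a general complete intersection curve, Lemma \ref{fzero} and (H2) give
\[
0=\deg(\Ff_0\boxtimes E)\le\deg\mathcal G_0\le\int_0^1\deg\mathcal G_a\,da=0 .
\]
So $\mathcal G_a=\Ff_0\boxtimes E$ for $0\le a<1$, along every boundary divisor.

The Higgs field of $\Ff_0\boxtimes E$ is holomorphic on $X_0^{\vs}\times\Cb$. By (H2), $G_0$ has trivial monodromy around the divisors meeting this product, so it extends to it. An irreducible representation of a product of groups is an exterior product. Thus $G_0=F_0\boxtimes\Lambda'$ with irreducible factors, and by (H1) its metric is the product of theirs.

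On a slice $\{V\}\times\Cb$ the Higgs bundle is $E^{\oplus8}$. The pullback of $E$ to $\Cb$ is stable, because $\Ch$ is connected. Hence $\Lambda'=\Lambda$ and
\begin{equation}\label{first}
G_0\cong F_0\boxtimes\Lambda .
\end{equation}
Let $\Ff'_a$ be the parabolic Higgs bundle of $F_0$. For $0\le a<1$ we have $\Ff'_a\boxtimes E\cong\Ff_0\boxtimes E$ outside codimension $2$. Both sides are locally free on $X_0^\circ\times\Cb$, so they agree there. Taking Higgs homomorphisms from $E$ along $\Cb$ gives $\Ff'_a\cong\Ff_0$.
\end{proof}

\section{The big Hecke correspondences}\label{back}

\subsection{Supports}

\begin{lemma}\label{decomp}
Let $M$ be a semisimple local system on a dense open subset of $\Hk$, with no invariants on a general fiber of $q_i$. Then $K=Rq_{i*}\IC(M)$ is a semisimple perverse sheaf, and $IH^1(\Hk,M)$ is the space of invariants of its generic local system. If $K$ has a simple summand with support $T$ of dimension $d<4$, then the cohomology sheaf $\mathscr H^{-d-2}\IC(M)$ has nonzero $H^2$ on the fiber over a general point of $T$.
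\end{lemma}

\begin{proof}
By the decomposition theorem, $K$ is a sum of shifted simple perverse sheaves. Those with full support are unshifted, by the hypothesis on $M$.

Let $T$ be a support of dimension $d<4$. For $k<5$, the support of $\mathscr H^{-k}\IC(M)$ has dimension less than $k$. So it meets the fiber over a general point of $T$ in a finite set if $k=d+1$, and misses it if $k\le d$. This fiber is a curve. The stalk of $K$ therefore vanishes in degrees above $-d$, and in degree $-d$ only $H^2(\mathscr H^{-d-2})$ contributes. This proves the last assertion and excludes positive perverse degrees. Duality excludes negative ones. Finally, only the summands with full support contribute to $IH^1(\Hk,M)=H^{-4}(S_i,K)$.
\end{proof}

\begin{proposition}\label{supports}
For $\{i,j\}=\{0,1\}$, the local system $h_j^*F_j$ has no invariants on a general fiber of $q_i$, and $Rq_{i*}\IC(h_j^*F_j)$ is the middle extension of its generic local system $G_i$.
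\end{proposition}

\begin{proof}
We first work outside codimension $2$ in $S_i$. By Lemma \ref{curves}(b), $h_j^*F_j$ is defined at the general point of each component of a fiber. It is semisimple there by (H1). A trivial summand would have zero Higgs field, so the critical locus $\Pp_j^{\vs}\times\Ch$ of Lemma \ref{crit}(a) would contain a curve over that component. But this locus is an irreducible fourfold dominating $S_i$, so its fibers are finite outside codimension $2$. Hence there are no invariants or coinvariants on these components. Lemma \ref{decomp} applies, and it excludes $d=3$.

For $j=1$ the complex $\IC(h_1^*F_1)$ is a sheaf in degree $-5$, which excludes $d\le2$.

For $j=0$, suppose $d\le2$. By Lemma \ref{curves}(a), $h_0$ is smooth at the general point of every Hecke line. There $\mathscr H^{-d-2}\IC(h_0^*F_0)=h_0^*\mathscr H^{-d}\IC(F_0)$, and $\mathscr H^{-d}\IC(F_0)$ has support of dimension less than $d$. This support must contain the Hecke line of a general point of $T$. So $d=2$, and all points of $T$ have the same Hecke line. But for each point of $\Cb$ the map from $X_1$ to the Grassmannian is nonconstant, hence finite since $\Pic(X_1)=\mathbb Z$. So $\dim T\le1$, a contradiction.
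\end{proof}

\subsection{From $X_0$ to $X_1$}

\begin{proof}[Proof of Theorem \ref{B}]
By \eqref{first} and Proposition \ref{supports}, it remains to show that $G_1\cong F_1\boxtimes\Lambda$. Apply Lemma \ref{decomp} to $M=h_0^*F_0\otimes h_1^*F_1^\vee\otimes\Lambda$, once for each projection. With $\Lambda\cong\Lambda^\vee$ and Poincar\'e duality on the conics, it gives the adjunction
\[
\Hom(F_1\boxtimes\Lambda,\,G_1)=IH^1(\Hk,M)=\Hom(G_0,\,F_0\boxtimes\Lambda)\ne0 .
\]
So $G_1$ contains the irreducible local system $F_1\boxtimes\Lambda$, of rank $16$.

It now suffices to bound the rank of $G_1$ by $16$. Near a point of $W_0$, the bundle $\Ff_0$ splits into one Higgs summand for each preimage in $Y_0$, and the residue is nilpotent on each. Along a trope only the rank $2$ summand on $\Ex_0$ has a pole, so the residue has rank at most $1$. Along $\Kum$ there are at least four summands, so it has rank at most $4$. By (H2) the same bounds hold for $\mathsf T-1$, where $\mathsf T$ is any power of the local monodromy.

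The fibers of $h_0$ have dimension $2$, so a general Hecke line meets $W_0$ only at general points of its components. It meets each trope once and $\Kum$ at most four times. The Euler characteristic on this line gives
\[
\operatorname{rank}G_1=-2\cdot8+\sum\operatorname{rank}(\mathsf T-1)\le-16+16\cdot1+4\cdot4=16 .\qedhere
\]
\end{proof}

\section{Drinfeld's construction}\label{drinfeld}

Now $C$ has genus $g\ge2$. Let $\varsigma:C^m\to C^{(m)}$ be the quotient map, and put $\Lambda^{(m)}=(\varsigma_*\Lambda^{\boxtimes m})^{\Sg_m}$. For $m>2g-2$, let $\mathbf Q_m\to\Pic^m(C)$ be the projective bundle dual to $C^{(m)}$. Its fiber $Q_M=\pp\Ext^1(M,\omega)$ parametrizes rank $2$ bundles. Let $\mathbf I\subset C^{(m)}\times_{\Pic^m}\mathbf Q_m$ be the incidence variety. The \emph{Radon transform} is pullback to $\mathbf I$ followed by direct image.

We recall the object of Theorems \ref{C} and \ref{D} from \cite{Dri}, \cite[\S5]{Lau87}, \cite{Lau95} and \cite[\S8]{FGV}. Drinfeld's Hecke eigensheaf $\Aut$ is a perverse sheaf on the stack of rank $2$ bundles. It is irreducible on each component, invariant under twisting by line bundles, and locally constant on the very stable locus. For $m\gg0$ its pullback to $\mathbf Q_m$ is the Radon transform of $\Lambda^{(m)}$, up to shift.

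\subsection{The spectral data}

View Higgs sheaves as coherent sheaves on cotangent bundles. For a morphism $r:S\to S'$ of smooth projective varieties, their direct image is
\[
r_+\Ee=R\mathrm{pr}_*\bigl(L(dr)^*\Ee\otimes\omega_{S/S'}\bigr),\qquad
T^*S\xleftarrow{\ dr\ }S\times_{S'}T^*S'\xrightarrow{\ \mathrm{pr}\ }T^*S' .
\]
This is compatible with composition and smooth base change. For smooth $r$ it is the direct image of the relative Dolbeault complex, up to shift.

We use Sabbah's theorem \cite[Theorem 6.1.1]{Sab}: if $\Ee$ is a harmonic bundle on $S$, the cohomology sheaves of $r_+\Ee$ are the Dolbeault fibers of the pure twistor $\mathscr D$-modules attached to the perverse direct images of its local system. Apply it to $E^{\boxtimes m}$ on $C^m\times_{C^{(m)}}\mathbf I\to\mathbf Q_m$, and take invariants. Over the very stable locus, the Higgs bundle of $\Aut$ on $\mathbf Q_m$ is then the Radon transform of the Higgs sheaf $(\varsigma_+E^{\boxtimes m})^{\Sg_m}$.

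A point of $T^*C^{(m)}$ is a pair $(D,\tau)$ with $\tau\in H^0(\omega|_D)$. Taking graphs identifies the subscheme $\{\tau^2=b|_D\}$ with the open set $\Ct^{(m)}_\circ\subset\Ct^{(m)}$ of divisors containing no fiber of $\pi$. Write $N^{(m)}$ for the descent of $N^{\boxtimes m}$.

\begin{lemma}\label{koszul}
The Higgs sheaf $(\varsigma_+E^{\boxtimes m})^{\Sg_m}$ is the line bundle $N^{(m)}$ on $\Ct^{(m)}_\circ$.
\end{lemma}

\begin{proof}
Over a neighborhood in $C$ of a given divisor, trivialize $N$ and choose a generator $dx$ of $\omega$. Then $\varsigma_+E^{\boxtimes m}$ is the direct image of the Koszul complex of the $m$ equations $(\tau^2-b)(t_j)$, twisted by $\omega_\varsigma$. This is the pullback to $T^*C^{(m)}$ of $\varsigma_*\Omega^\bullet_{C^m}\otimes\omega_{C^{(m)}}^{-1}[m]$, with differential the wedge product with the covector
\[
\psi=(\tau^2-b)/dx\in H^0(\omega|_D).
\]
By Solomon's theorem \cite{Sol}, $(\varsigma_*\Omega^k_{C^m})^{\Sg_m}=\Omega^k_{C^{(m)}}$. So the invariants form the Koszul complex of $\psi$ on $T^*C^{(m)}$. The zero scheme $\Ct^{(m)}_\circ$ has codimension $m$, so this complex resolves its structure sheaf. Changing the trivialization of $N$ by a unit $\gamma$ changes the generator by $\prod\gamma(\tilde t_j)$. These are the transition functions of $N^{(m)}$.
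\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
After twisting, the determinant of $X$ is $M\omega$ with $m=\deg M\gg0$. The relative Dolbeault complex commutes with restriction to the fiber over $M$, so we work with $|M|$, $Q_M$ and their incidence variety $I$. Let $R\subset\Ct^{(m)}_\circ$ be the fiber over $M$. The map $\Dt\mapsto\pi^*\omega(\Dt)$ makes $R$ the complement, in a projective bundle over the Prym, of the irreducible divisor where $\Dt$ contains a fiber of $\pi$.

The covector of $|M|$ attached to $\Dt\in R$ is $\delta(\lambda_D)$. It is nonzero, because $\lambda-\eta$ has only $4g-4$ zeros for $\eta\in H^0(\omega)$. So it vanishes on a unique hyperplane $e(\Dt)$ through $D$. By Lemma \ref{sov}, $e(\Dt)\in Q_M$ is the extension $\omega\subset\pi_*(\pi^*\omega(\Dt))$. By the same lemma, the part of $R$ over the very stable locus is $Q_M^{\vs}\times_X\Pp^{\vs}$.

By Lemma \ref{koszul}, the Dolbeault complex for $I\to Q_M$ is the Koszul complex of this covector on $I\times_{|M|}R$, tensored with $N^{(m)}$. The covector vanishes transversally along the graph of $e$. So the Radon transform is $e_*(N^{(m)}\otimes\omega_{I/Q_M})$, with spectral form $\sum\lambda_j=\alpha$.

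We compute this line bundle. By \eqref{add}, $N^{(m)}=\LL\otimes\Oo_{|M|}(g-1)$. By adjunction, $\omega_{I/Q_M}=\Oo_{|M|}(g-m)\otimes\Oo_{Q_M}(1)$. The nonzero covector trivializes the conormal bundle $\Oo_{|M|}(-1)\otimes\Oo_{Q_M}(-1)$ of $I$ along $R$. The line bundle is therefore $\LL\otimes\Oo_{Q_M}(m-2g+2)$.

By \cite{DN}, $\omega_X^{-1/2}=\det R\Gamma(V\otimes V_0)^{-1}$ for a rank $2$ bundle $V_0$ with $\chi(V\otimes V_0)=0$. The universal extension has subbundle $\omega\boxtimes\Oo(1)$ and quotient $M$, and $\chi(\omega\otimes V_0)=-(m-2g+2)$. So $\omega_X^{-1/2}$ pulls back to $\Oo_{Q_M}(m-2g+2)$.

The map $Q_M^{\vs}\to X^{\vs}$ is smooth and onto. Hence the Higgs bundle of $\Aut$ is a line bundle on $\Pp^{\vs}$, and it agrees with $\LL\otimes\omega_X^{-1/2}$ after pullback to $R$. This pullback is injective on $\Pic(\Pp^{\vs})$, because the removed divisor is irreducible and has positive degree on the fibers of the projective bundle.
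\end{proof}

\subsection{Comparison in genus 2}

\begin{proof}[Proof of Theorem \ref{D}]
We use the usual Hecke recursion for Whittaker coefficients to pass from $m\gg0$ to $m=3$. For $D\in C^{(m)}$, let $\mathbb A_D\subset H^1(\omega(-D))$ be the affine hyperplane where $\langle e,s_D\rangle=1$. It is the complement of the hyperplane $D^\perp$ in $Q_{\Oo(D)}$. Let $\Phi_m$ be the complex on $C^{(m)}$ with stalks $R\Gamma_c(\mathbb A_D,\Aut)$. Write $\equiv$ for equality in the Grothendieck group of constructible sheaves, up to sign and modulo pullbacks from $\Pic(C)$. Radon inversion \cite{Bry} gives $\Phi_m\equiv\Lambda^{(m)}$ for $m\gg0$.

Fix $t\in C$ and let $m\ge3$. The fiber of $\mathbb A_{D+t}\to\mathbb A_D$ over $V$ parametrizes the modifications $V^\ell(t)$ with $\ell\ne\omega_t$. The remaining modification is the image of $V$ in $H^1(\omega(t-D))$. If $t\notin D$, then $\mathbb A_D$ maps isomorphically to this vector space, so the contribution of that modification is pulled back from $\Pic(C)$. The Hecke property of $\Aut$ therefore gives
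\[
\Phi_{m+1}(D+t)\equiv\Lambda_t\otimes\Phi_m(D)\qquad\text{on }\{t\notin D\}.
\]
The sheaves $\Lambda^{(m)}$ satisfy the same relation. Using $k\gg0$ distinct points $t$, we get $2^k\Phi_3\equiv2^k\Lambda^{(3)}$ on a dense open set.

For $m=3$ the hyperplane $D^\perp$ is a single point, a twist of $\rho(z)$. Let $F'$ be the local system of $\Aut$ on $X_1^{\vs}$. Generically on $Z/\Sg_3$ we then have $\Phi_3\equiv F'$. There $\Lambda^{(3)}$ is irreducible. It does not occur in a pullback from $\Pic(C)$, since it has nontrivial monodromy around $\Delta$, which dominates $\Pic^3(C)$. So it is a constituent of $F'$. Both have rank $8$ by Theorem \ref{C}, so they are equal.

Thus $F'$ and $F_1$ come from two $\Sg_4$-actions on the irreducible local system $\Lambda^{\boxtimes3}$, which can differ only by a character. Both restrict to the permutation action of $\Sg_3$. For $F_1$ this holds because $(12)$ acts trivially on $\tilde\rho^*\Ll_1$ along $\{\tilde t_1=\tilde t_2\}$. The character is therefore trivial, and $\Aut=\IC(F_1)$ on $X_1$.

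Every Hecke modification of a stable bundle of degree $0$ is stable. So the Hecke property of $\Aut$ and \eqref{first} identify its local system on $X_0^{\vs}$ with $F_0$.
\end{proof}

\end{document}
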